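# Bayesian estimation in differential equation models over long time horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic theory of parameter estimation in ordinary differential equations (ODEs) usually keeps the observation window fixed and obtains the rate $n^{-1/2}$. We let the window grow. A single trajectory with unknown initial state is observed, partially and with noise, $m$ times per unit of time on $[0,T]$, so that $n=mT$. For a hyperbolic attractor, periodic or chaotic, we prove a Bernstein–von Mises theorem and efficiency of least squares whenever $m/\log T\to\infty$. The posterior contracts at three rates, $n^{-1/2}T^{-1}$, $n^{-1/2}T^{-1/2}$ and $n^{-1/2}$, and the limiting information is an explicit functional of Brownian motion. The classical rate survives only in directions which leave the period of every closed orbit unchanged to first order. The threshold $\log T$ is sharp in order. If $m=o(\log T)$ and the attractor satisfies a standard non-integrability condition, no procedure improves on $T^{-1/2}$ by a power of $T$ in any direction. We also prove a Bernstein–von Mises theorem without hyperbolicity, which covers the Lorenz system on windows whose length is a power of $n$.

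## 1 Introduction

Consider the autonomous system
$$\frac{dx(t)}{dt}=F(x(t),\theta),\qquad 0\le t\le T,\tag{1}$$
in which both the parameter $\theta\in\mathbb R^p$ and the initial state are unknown. A function of the state is measured with noise $m$ times per unit of time. Many such models describe sustained oscillations, and the natural way to collect more data is to record for longer. Models of neurons and biochemical clocks have attracting cycles. The Lorenz equations
$$x_1'=\theta_1(x_2-x_1),\qquad x_2'=\theta_2x_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-\theta_3x_3\tag{2}$$
have a chaotic attractor at $\theta=(10,28,8/3)$.

Much is known when $T$ is fixed. Xue, Miao and Wu (2010) studied least squares with a numerical solver, and Qi and Zhao (2010) studied the profiling method of Ramsay et al. (2007). The two step method of Varah (1982) was shown to be $\sqrt n$-consistent by Brunel (2008). Bhaumik and Ghosal (2014), whose paper is our starting point, proved a Bernstein–von Mises theorem for its Bayesian version. They later obtained efficient versions (Bhaumik and Ghosal, 2017).

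A fixed window hides one of the main difficulties of the subject. On a chaotic attractor nearby solutions separate exponentially, and the likelihood becomes extremely irregular as $T$ grows (Berliner, 1991). This has motivated replacing it by criteria based on summary statistics (Wood, 2010); see the review by McGoff, Mukherjee and Pillai (2015). For hyperbolic maps, McGoff, Mukherjee, Nobel and Pillai (2015) proved consistency of the maximizer of a marginal likelihood. Lalley (1999) showed that Gaussian noise prevents consistent recovery of the trajectory itself.

There is also evidence that long records can be unusually informative. The frequency of a periodic signal is estimable at rate $T^{-3/2}$ (Hannan, 1973; see Serra, 2026, for a semiparametric Bernstein–von Mises theorem). Closest to the present work, Horbelt and Timmer (2003) found scaling laws faster than $n^{-1/2}$ for several systems, including (2). Their evidence is numerical, with formulas in special cases. We know of no published theorem saying when such precision is attainable for a chaotic differential equation, or what the posterior then looks like.

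We answer both questions for hyperbolic attractors. A small change of $\theta$ deforms each orbit slightly and changes the speed at which it is traversed. The resulting time lag accumulates, and its growth determines the rate.

| Time lag caused by the change of $\theta$ | Estimation error when $m\gg\log T$ |
|---|---|
| grows linearly (one direction) | $n^{-1/2}T^{-1}$ |
| grows like a random walk | $n^{-1/2}T^{-1/2}$ |
| stays bounded | $n^{-1/2}$ |

Theorem 1 shows that the ordinary posterior finds these rates and is asymptotically normal with the efficient covariance. Theorem 2 shows that the gain disappears when $m\ll\log T$, because an accumulated lag can then be imitated by short detours of the orbit which the data cannot detect. A logarithmic change in the sampling frequency therefore changes the attainable accuracy by a power of $T$.

Some ingredients are borrowed. Splitting a perturbation into a deformation and a time change is classical in structural stability and shadowing; see Ruelle (2008) and Wang, Hu and Blonigan (2014). Our limit law has the form familiar from regression on integrated processes (Park and Phillips, 1988). The detours are the homoclinic pairs used by Lalley (1999), and the non-integrability condition comes from Dolgopyat (1998).

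Section 2 sets up the model and Section 3 states the two main theorems. Section 4 removes hyperbolicity at the price of denser sampling. Examples are in Section 5 and all proofs in Section 6.

## 2 Notation, model assumptions and prior specification

We write $|\cdot|$ for Euclidean and operator norms and $\Rightarrow$ for convergence in distribution. The numbers $T$ and $m=m_T$ are positive integers, $n=mT$, and limits are taken as $T\to\infty$. Positive constants $c,C$ do not depend on $m$ or $T$.

Let $F$ and a known vector valued observation function $g$ be $C^\infty$, and let $\phi_\theta^t$ be the flow of (1) on $\mathbb R^d$. The pair $(x,\theta)$ of initial state and parameter lies in a compact set $\mathcal X\times\Theta$. We assume that all the corresponding forward solutions stay in a compact set $\mathcal K$, so we may take $F$ and $g$ to have compact support. The data are
$$Y_i=g(\phi_\theta^{i/m}x)+\varepsilon_i,\qquad i=1,\dots,n,\tag{3}$$
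with independent standard normal vectors $\varepsilon_i$. A known error covariance can be absorbed into $g$.

The prior $\Pi$ has a positive continuous density on $\mathcal X\times\Theta$. We denote by $(\hat x,\hat\theta)$ any global least squares estimator.

The true parameter $\theta_0$ is interior to $\Theta$. Put
$$h=\theta-\theta_0,\quad \phi^t=\phi^t_{\theta_0},\quad F_0=F(\cdot,\theta_0),\quad A=\partial_xF(\cdot,\theta_0),\quad B=\partial_\theta F(\cdot,\theta_0).$$
The true initial state $y$ is drawn, independently of the errors, from an ergodic invariant probability $\mu$ of $\phi^t$. Its support $\Lambda$ is interior to $\mathcal X$. The prior makes no use of $\mu$. We write $y_t=\phi^ty$ and $\bar f=\int f\,d\mu$. Let $V_n=V_n(y)$ be the $\theta$-block of the inverse Fisher information of (3) at $(y,\theta_0)$. It is the Cramér–Rao bound for $\theta$ when the initial state is unknown.

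Our first assumption is identifiability from a noiseless window of some fixed length $t_0$. Let $\mathcal O(x,\theta)=(g(\phi_\theta^tx))_{0\le t\le t_0}$, viewed as an element of $L^2$.

**(A1)** For every $y\in\Lambda$, the only $x\in\mathcal K$ with $\mathcal O(x,\theta_0)=\mathcal O(y,\theta_0)$ is $y$, and $\partial_x\mathcal O(y,\theta_0)$ is injective. For some $y^*\in\Lambda$, the only $(x,\theta)\in\mathcal K\times\Theta$ with $\mathcal O(x,\theta)=\mathcal O(y^*,\theta_0)$ is $(y^*,\theta_0)$, and $D\mathcal O(y^*,\theta_0)$ is injective.

**(A2)** $\Lambda$ is a transitive hyperbolic attractor without equilibria, and $\mu$ is its Sinai–Ruelle–Bowen (SRB) measure.

Under (A2) there is an invariant splitting $\mathbb R^d=E^{\rm s}_y\oplus\mathbb RF_0(y)\oplus E^{\rm u}_y$ over $\Lambda$. For some $\lambda>0$ and all $t\ge0$, the norms of $D\phi^t|E^{\rm s}$ and $D\phi^{-t}|E^{\rm u}$ are at most $Ce^{-2\lambda t}$. The projections on $E^{\rm s}$ and $E^{\rm u}$ are denoted by $P^{\rm s}$ and $P^{\rm u}$. An attracting cycle is the case $E^{\rm u}=\{0\}$. We use the following known facts, the first two of which are trivial for a cycle.

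**(F1)** The splitting is Hölder continuous. Put $H_T(y)=|\det D\phi^T|E^{\rm u}_y|$. For a small $\epsilon_0>0$,
$$\mu\Big\{y':\sup_{0\le t\le T}|y'_t-y_t|\le\epsilon_0\Big\}\le C/H_T(y),\qquad y\in\Lambda$$
(Bowen and Ruelle, 1975; Fisher and Hasselblatt, 2019).

**(F2)** For a Hölder vector function $f$ on $\Lambda$, the process $T^{-1/2}\int_0^{uT}(f(y_t)-\bar f)\,dt$ converges weakly in $C[0,1]$ to a Brownian motion (Melbourne and Nicol, 2009). For scalar $f$ the following are equivalent (Parry and Pollicott, 1990; Fisher and Hasselblatt, 2019):

- $\bar f=0$ and the limiting variance is zero;
- $f$ integrates to zero over every closed orbit;
- $f(y_t)=\frac d{dt}\chi(y_t)$ for a Hölder function $\chi$.

**(F3)** Suppose $\Lambda$ is not a cycle. For $\theta$ near $\theta_0$ the attractor persists and has an SRB measure $\mu_\theta$. There are a mixing subshift of finite type $(\Sigma,\sigma)$ and functions $\pi_\theta:\Sigma\to\mathbb R^d$, $r_\theta:\Sigma\to(0,\infty)$, $\psi_\theta:\Sigma\to\mathbb R$ with
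$$\phi_\theta^{r_\theta(\omega)}\pi_\theta\omega=\pi_\theta\sigma\omega.$$
These functions are $C^1$ in $\theta$ as elements of a Hölder space. Let $\nu_\theta$ be the Gibbs measure of $\psi_\theta$. Then $\mu_\theta$ is the law of $\phi^u_\theta\pi_\theta\omega$ under the normalized restriction of $\nu_\theta\times\text{Lebesgue}$ to $\{0\le u<r_\theta(\omega)\}$ (Bowen and Ruelle, 1975; Contreras, 1992; Ruelle, 2008, Sections 9–12).

We also use three standard properties of $\nu_\theta$ (Ruelle, 1978; Parry and Pollicott, 1990). It is exponentially $\psi$-mixing, locally uniformly in $\theta$. The conditional probability of an admissible symbol given all later symbols is bounded below and Lipschitz in $\theta$. If $\omega$ and $\omega'$ differ in finitely many coordinates, their conditional odds given the remaining coordinates are $\exp\sum_{k\in\mathbb Z}\{\psi_\theta(\sigma^k\omega')-\psi_\theta(\sigma^k\omega)\}$.

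## 3 Main results

Let $\alpha(y)$ be the row vector which vanishes on $E^{\rm s}_y\oplus E^{\rm u}_y$ and satisfies $\alpha F_0=1$. Define
$$\rho=\alpha B,\qquad \zeta(y)=\int_{-\infty}^0D\phi^{-s}P^{\rm s}B(y_s)\,ds-\int_0^\infty D\phi^{-s}P^{\rm u}B(y_s)\,ds .$$
To first order, $\rho h$ is the relative change of speed along an orbit and $\zeta h$ is its transverse displacement. Both functions are Hölder. For $\zeta$ this holds because the integrands decay exponentially while their Hölder constants grow at most exponentially.

**(A3)** $\bar\rho\ne0$.

This is automatic if a change of the time unit stays within the model, since then $Bv=F_0$ and $\rho v=1$ for some $v$.

Let $\mathcal S_3$ be the space of $v\in\mathbb R^p$ such that $\rho v$ integrates to zero over every closed orbit in $\Lambda$. By (F2), $\mathcal S_3\subset\ker\bar\rho$. Let $\mathcal S_2$ be a complement of $\mathcal S_3$ in $\ker\bar\rho$, and fix $v_1$ with $\bar\rho v_1=1$. We use coordinates adapted to the decomposition $h=h_1v_1+h_2+h_3$, where $h_j\in\mathcal S_j$ for $j=2,3$. Put
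$$\vartheta(\theta)=(\vartheta_1,\vartheta_2,\vartheta_3)=\big(h_1+\tfrac12\bar\rho_2[h,h],\ h_2,\ h_3\big),\qquad \mathsf M_n=\sqrt n\,\mathrm{diag}(T,\ T^{1/2}I,\ I).$$
The bilinear form $\rho_2$ is defined in (12) below. The coordinate $\vartheta_1$ is the mean rate at which the time lag accumulates, to second order in $h$.

Let $W$ be the Brownian limit of $W_T(u)=T^{-1/2}\int_0^{uT}\rho(y_t)|_{\mathcal S_2}\,dt$. It is nondegenerate by (F2). On $\mathcal S_3$ write $\rho(y_t)=\frac d{dt}\chi(y_t)$, and put
$$\dot g=Dg\,F_0,\qquad \Gamma=Dg\,(\zeta+F_0\chi)|_{\mathcal S_3}.$$
By (A1), $\int|\dot g|^2d\mu>0$. We choose the additive constant in $\chi$ so that $\int\dot g^\top\Gamma\,d\mu=0$. Finally, let
$$J=\begin{pmatrix}\int|\dot g|^2d\mu\,\int_0^1\beta(u)\beta(u)^\top du&0\\0&\int\Gamma^\top\Gamma\,d\mu\end{pmatrix},\qquad \beta(u)=\begin{pmatrix}u-\frac12\\ W(u)-\int_0^1W\end{pmatrix}.$$

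**Theorem 1.** *Assume (A1)–(A3) and $m/\log T\to\infty$. Then*
$$\big\|\Pi(\vartheta(\theta)\in\cdot\,|\,Y)-N(\vartheta(\hat\theta),V_n)\big\|_{TV}=o_P(1),\qquad V_n^{-1/2}\vartheta(\hat\theta)\Rightarrow N(0,I_p).\tag{4}$$
*The matrix $J$ is almost surely positive definite, and*
$$\mathsf M_nV_n\mathsf M_n\Rightarrow J^{-1},\qquad \mathsf M_n\vartheta(\hat\theta)\Rightarrow J^{-1/2}Z,\tag{5}$$
*where $Z\sim N(0,I_p)$ is independent of $J$.*

### Remark 1

The gradient of the period of a closed orbit $\gamma$ is $-\int_\gamma\rho\,dt$. Hence $\mathcal S_3=\{0\}$ as soon as some $p$ closed orbits have linearly independent period gradients, and a chaotic attractor has infinitely many closed orbits to choose from. In that case every component of $\theta$ is estimated with error $O_P((nT)^{-1/2})$. The quadratic term in $\vartheta_1$ is then negligible, and $\vartheta(\theta)$ may be replaced by $\theta-\theta_0$.

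### Remark 2

Let $l^\top\theta$ be a linear functional with $l^\top$ not proportional to $\bar\rho$. Its scale under (4) is at least of order $(nT)^{-1/2}$, while the quadratic term is $O_P(n^{-1})$. Equal-tailed credible intervals for $l^\top\theta$ therefore have asymptotically correct coverage. The user need not know the subspaces or the rates. The proof also gives local asymptotic normality conditionally on $y$, so $V_n$ is the efficiency bound in the sense of Hájek and Le Cam.

We turn to sparse sampling, where some condition is needed to exclude periodic behavior. Suppose $\Lambda$ is not a cycle and its strong stable foliation is $C^1$. Collapsing stable leaves turns the shift in (F3) into an expanding Markov map $f$ on finitely many pieces of unstable manifolds. The function $r_{\theta_0}$ is cohomologous to a piecewise $C^1$ return time $r^+$ for $f$. Given the past symbols, the position in a piece has a density bounded above and below. Write $r_k^+=\sum_{j<k}r^+\circ f^j$.

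**(A4)** The strong stable foliation is $C^1$. There are $c_0>0$ and an interior point $v_0$ of a piece such that, for arbitrarily large $k$, two inverse branches $\iota_0,\iota_1$ of $f^k$ satisfy
$$|\nabla(r_k^+\circ\iota_1-r_k^+\circ\iota_0)(v_0)|\ge c_0 .$$

This is the uniform non-integrability condition used to prove exponential mixing. It holds for geodesic flows on negatively curved surfaces (Dolgopyat, 1998) and for open sets of vector fields (Araújo, Butterley and Varandas, 2016).

Let $P_\theta$ be the law of the data (3) when $x\sim\mu_\theta$. Thus $P_{\theta_0}$ is the law under which Theorem 1 is stated.

**Theorem 2.** *Assume (A2), (A4) and $m=o(\log T)$. Then, for every observation function $g$ and every $\epsilon>0$,*
$$\sup_{|\theta-\theta_0|\le T^{-1/2-\epsilon}}\|P_\theta-P_{\theta_0}\|_{TV}\to0 .$$

### Remark 3

Suppose the assumptions of Theorem 2 hold throughout an open ball of parameters, and let $l$ be a unit vector. Then no estimator $\tilde\theta$ satisfies $l^\top(\tilde\theta-\theta)=O_{P_\theta}(T^{-1/2-\epsilon})$ for all $\theta$ in the ball. To see this, put $\delta=T^{-1/2-\epsilon/2}$ and $f_T(\theta)=P_\theta(|l^\top(\tilde\theta-\theta)|<\delta/2)$. We would have $f_T\to1$ pointwise, whereas Theorem 2 gives $f_T(\theta)+f_T(\theta+\delta l)\le1+o(1)$. Integrating over a smaller ball gives a contradiction. In particular, $\log T$ in Theorem 1 cannot be replaced by any function of smaller order.

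## 4 Extension

Without (A2), we measure the instability of the true trajectory by a finite time shadowing constant, similar to that of Coomes, Koçak and Palmer (1995). Let $K_T=K_T(y)\ge1$ be the smallest number such that every linear system
$$X_{k+1}-D\phi^1(y_k)X_k=v_k,\qquad 0\le k<T,\tag{6}$$
has a solution with $\sum_{k\le T}|X_k|^2\le K_T^2\sum_{k<T}|v_k|^2$. No initial value is prescribed in (6). For this reason $K_T$ can grow polynomially even when solutions of (1) separate exponentially.

**Theorem 3.** *Assume only (A1). If $K_T^2T^2(\log n)/m\to0$ in probability, then*
$$\big\|\Pi(\theta\in\cdot\,|\,Y)-N(\hat\theta,V_n)\big\|_{TV}=o_P(1),\qquad V_n^{-1/2}(\hat\theta-\theta_0)\Rightarrow N(0,I_p).$$
*For the Lorenz system (2) at $\theta_0=(10,28,8/3)$, with $\mu$ its SRB measure, there is a constant $C_0$ such that the condition on $K_T$ holds whenever $m\ge T^{C_0}$.*

### Remark 4

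The sampling condition in Theorem 3 is not claimed to be sharp, and we do not identify the rates for the Lorenz system. We also leave open the critical regime $m\asymp\log T$, misspecified equations, and the cost of computing the posterior.

## 5 Examples

### Example 1

Let $\Lambda$ be a hyperbolic attracting cycle and assume (A1). Then $\bar\rho$ is the gradient of the logarithm of its frequency, $\mathcal S_2=\{0\}$, and $J$ is not random. If $\bar\rho\neq0$ and $m\gg\log T$, Theorem 1 gives the rate $n^{-1/2}T^{-1}$ for the frequency coordinate and $n^{-1/2}$ for the others.

### Example 2

Let $F_0$ have an attractor satisfying (A2) and (A4). Take $g(x)=x$ and
$$F(x,\theta)=\{\theta_1+\theta_2f_2(x)+\dots+\theta_pf_p(x)\}F_0(x),$$
with $\Theta$ a small ball about $\theta_0=(1,0,\dots,0)$. Then $\rho=(1,f_2,\dots,f_p)$. Suppose that the integrals of $\rho$ over closed orbits span $\mathbb R^p$. Then $\mathcal S_3=\{0\}$, and (A1) holds for a long enough window along a dense orbit.

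With $m\asymp\log^2T$, every parameter is estimated with error $o_P(T^{-1})$, and $\bar\rho\theta$ with error $o_P(T^{-3/2})$. With $m\asymp\log^{1/2}T$, no test distinguishes $\theta_0$ from a parameter at distance $T^{-0.51}$.

### Example 3

For (2) with $g(x)=x$, the velocity at any point with $x_1\ne0$, $x_3\ne0$ and $x_1\ne x_2$ determines $\theta$ linearly, so (A1) holds. Theorem 3 gives asymptotic normality of the posterior for $T\le n^c$, for some $c>0$. Arguments based on Gronwall's inequality over the whole window are confined to $T=O(\log n)$.

## 6 Proofs

### 6.1 Two statistical lemmas

Write $x(t)=\phi^t_\theta x$ and define
$$\Delta(x,\theta)^2=\int_0^T|x(t)-y_t|^2dt+T|h|^2,\qquad G(x,\theta)=m^{-1/2}\big(g(x(i/m))-g(y_{i/m})\big)_{i\le n}.$$
The log-likelihood ratio with respect to $(y,\theta_0)$ is
$$\ell_n=\sqrt m\,\langle\varepsilon,G\rangle-\tfrac m2|G|^2 .$$
On any time interval $I$ of bounded length, Gronwall's inequality gives
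$$\sup_I(|x(t)-y_t|+|h|)\le C\inf_I(|x(t)-y_t|+|h|).\tag{7}$$

**Lemma 1.** *Assume (A1) and $m\to\infty$. With probability tending to one, $y$ is such that $c\Delta\le|G|\le C\Delta$ on $\mathcal X\times\Theta$.*

*For such $y$, suppose that $\{\Delta\le r\}$ is covered by $e^E$ sets on each of which $G$ varies by at most $1/n$. If $E\ge\log n$ and $mr^2/E$ is large enough, then with conditional probability at least $1-2/n$,*
$$\ell_n\le-cmr^2\quad\text{on }\{r/2\le\Delta\le r\}.$$

*Proof.* Let $S=\int_0^T|g(x(t))-g(y_t)|^2dt$. The derivative of the integrand is $O((|x(t)-y_t|+|h|)^2)$. Hence $|G|^2=S+O(\Delta^2/m)$, and clearly $S\le C\Delta^2$.

By (A1) and compactness,
$$\|\mathcal O(x,\theta)-\mathcal O(y',\theta_0)\|\ge c|x-y'|-C|h|\qquad(x\in\mathcal K,\ y'\in\Lambda).$$
The left side is also at least $c|h|$ when $y'$ is near $y^*$. By the ergodic theorem, $y_t$ spends a positive fraction of its time near $y^*$. Integrating over the windows $[t,t+t_0]$, we get first $T|h|^2\le CS$ and then $\int_0^{T-t_0}|x(t)-y_t|^2dt\le CS$. The last window is controlled by (7). Thus $\Delta^2\le CS$.

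For the second claim choose a point of $\{\Delta\le r\}$ in each covering set. Outside an event of probability $2/n$, the Gaussian tail bound and $|\varepsilon|\le C\sqrt n$ give
$$\sup_{\Delta\le r}\langle\varepsilon,G\rangle\le Cr\sqrt E+Cn^{-1/2}.$$
Insert this in the formula for $\ell_n$. ∎

**Lemma 2.** *Fix a sequence of true initial states. Let a neighborhood of $(y,\theta_0)$ be parametrized by $z\in\mathbb R^{d+p}$, $|z|\le R_n$, with the truth at $z=0$. Suppose that:*

1. *$I_n=DG(0)^\top DG(0)$ has eigenvalues in $[c,C]$;*
2. *$|D^2G|\le K_n$, where $K_nR_n\to0$ and $mR_n^2\to\infty$;*
3. *the prior density of $z$ is $\pi_n(1+o(1))$ uniformly, for constants $\pi_n>0$.*

*Put $u=\sqrt m\,z$ and $Z_n=DG(0)^\top\varepsilon\sim N(0,I_n)$. Then any maximizer of $\ell_n$ over the neighborhood satisfies $\hat u=I_n^{-1}Z_n+o_P(1)$. The posterior of $u$, conditioned on the neighborhood, is within $o_P(1)$ of $N(\hat u,I_n^{-1})$ in total variation. With probability tending to one, $\int e^{\ell_n}d\Pi\ge c\pi_nm^{-(d+p)/2}$.*

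*Proof.* Let $\mathcal R(u)=\sqrt m\,G(u/\sqrt m)-DG(0)u$. Then $|\mathcal R(u)|\le K_nR_n|u|$, and $\mathcal R$ has Lipschitz constant at most $K_nU/\sqrt m$ on $|u|\le U$. By Dudley's entropy bound,
$$\mathrm E\sup_{|u|\le U}|\langle\varepsilon,\mathcal R(u)\rangle|\le CK_nU^2/\sqrt m .$$
Divide by $U^2$ and sum over dyadic $U\in[1,2\sqrt mR_n]$. The sum is $O(K_nR_n)$. Hence, uniformly on the neighborhood,
$$\ell_n=u^\top Z_n-\tfrac12u^\top I_nu+o_P(1)(1+|u|^2).$$
This gives the claim about $\hat u$. The other two claims follow by dominated convergence. ∎

### 6.2 Dense sampling

Let $N_y=E^{\rm s}_y\oplus E^{\rm u}_y$. For small $h$, a curve which stays close to $y_t$ can be written uniquely as
$$x(t)=\phi_\theta^{\tau(t)}(y_t+\xi(t)),\qquad \xi(t)\in N_{y_t},\qquad |\xi(t)|+|\tau(t)|\asymp|x(t)-y_t|.\tag{8}$$
It solves (1) if and only if $F_0(y_t)+\xi'=(1-\tau')F(y_t+\xi,\theta)$. Since $\frac d{dt}\alpha(y_t)=-\alpha A$, the constraint $\alpha\xi=0$ gives $\alpha\xi'=\alpha A\xi$. So (1) is equivalent to
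$$\xi'=A\xi+\mathcal N(y_t,\xi,h),\qquad \tau'=q(y_t,\xi,h),\tag{9}$$
where
$$q=1-\frac{1+\alpha A\xi}{\alpha F(y+\xi,\theta)},\qquad \mathcal N=(1-q)F(y+\xi,\theta)-F_0(y)-A\xi\in N_y .$$
The equation for $\xi$ does not involve $\tau$. Expanding at zero,
$$q=\rho h+O(|\xi|^2+|h|^2),\qquad \mathcal N=(P^{\rm s}+P^{\rm u})Bh+O(|\xi|^2+|h|^2).\tag{10}$$

We label solutions by $w=(a,b,h)$ and $\tau_*$, where $a=P^{\rm s}\xi(0)$, $b=P^{\rm u}\xi(T)$ and $\tau_*=\tau(T/2)$. Put $\mathsf e(t)=e^{-\lambda t}+e^{-\lambda(T-t)}$.

**Lemma 3.** *Assume (A2). There is $\eta>0$ such that the following hold for $|w|\le\eta$, uniformly in $y\in\Lambda$ and $T\ge1$.*

*(a) The first equation in (9) has a unique solution $\xi(t,w)$ with these boundary values and $\sup|\xi|\le C\eta$. Its derivatives in $w$ of orders one to three are $O(1)$. They are $O(\mathsf e(t))$ if they involve $a$ or $b$. Also $\partial_h\xi(t,0)=\zeta(y_t)+O(\mathsf e(t))$.*

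*(b) There is a Hölder row vector $\kappa$ on $\Lambda$ such that, when $|\tau(0)|\le\eta$, the Jacobian of $(a,b,\tau_*)\mapsto x(0)$ equals*
$$\frac{j(y)}{H_T(y)}\exp\Big\{-\int_0^T\kappa(y_t)h\,dt+O\big(T|h|^2+|w|+|\tau(0)|\big)\Big\},\qquad c\le j(y)\le C.\tag{11}$$

*Proof.* (a) The boundary value problem is equivalent to
$$\xi(t)=D\phi^ta+D\phi^{t-T}b+\int_0^tD\phi^{t-s}P^{\rm s}\mathcal N\,ds-\int_t^TD\phi^{t-s}P^{\rm u}\mathcal N\,ds .$$
The kernel is $O(e^{-2\lambda|t-s|})$. So the integral operator is bounded for the supremum norm and for the norm $\sup|\cdot|/\mathsf e$. By (10), $\mathcal E:=\partial_\xi\mathcal N=O(\eta)$, and the equation is a contraction for small $\eta$.

Each derivative of $\xi$ solves a linear integral equation with the small coefficient $\mathcal E$. Its source is formed from the boundary terms and from derivatives of lower order. Induction in the two norms gives the stated bounds. At $w=0$, the formula for $\partial_h\xi$ is the one defining $\zeta(y_t)$, with the integrals truncated to $[0,T]$.

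(b) By (a), $\xi(t,w)=\zeta(y_t)h+O(|h|^2+|w|\mathsf e(t))$. Hence
$$\mathcal E(t)=\mathcal E_1(y_t)[h]+O(|h|^2+|w|\mathsf e(t)),$$
where $\mathcal E_1$ is Hölder in $y$ and linear in $h$. The matrix $\Xi=\partial_b\xi$ satisfies $\Xi'=(A+\mathcal E)\Xi$, with $P^{\rm s}\Xi(0)=0$ and $P^{\rm u}\Xi(T)=I$.

Define $U(t):E^{\rm u}_{y_t}\to E^{\rm s}_{y_t}$ by the Riccati equation
$$U(t)=\int_0^tD\phi^{t-s}\big[(P^{\rm s}-UP^{\rm u})\mathcal E(I+U)\big](s)\,D\phi^{s-t}\,ds .$$
By contraction it has a solution with $|U(t)|\le C(|h|+|w|\mathsf e(t))$. The graph of $U$ is invariant under the equation for $\Xi$, so $\Xi=(I+U)P^{\rm u}\Xi$. Liouville's formula now gives
$$|\det P^{\rm u}\Xi(0)|=H_T(y)^{-1}\exp\Big\{-\int_0^T\mathrm{tr}\big[P^{\rm u}\mathcal E(I+U)|E^{\rm u}\big]dt\Big\}.$$
Take $\kappa h=\mathrm{tr}[P^{\rm u}\mathcal E_1[h]|E^{\rm u}]$. The change from $\tau_*$ to $\tau(0)$ is a shear. The map $(a,P^{\rm u}\xi(0),\tau(0))\mapsto x(0)$ has Jacobian $j(y)\{1+O(|w|+|\tau(0)|)\}$. Multiplying these Jacobians proves (11). ∎

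The bilinear form used in Section 3 is
$$\rho_2(y)[h,h]=\frac{d^2}{ds^2}\,q(y,s\zeta(y)h,sh)\Big|_{s=0}.\tag{12}$$

The next lemma controls solutions which leave the neighborhood of the true trajectory. Its bounds are polynomial in $T$ for fixed $r$, although a chaotic flow has exponentially many distinguishable orbits.

**Lemma 4.** *Assume (A2), and let $r\ge1$, $0<\epsilon<1$, $T\ge2$. For each $y\in\Lambda$, the set $\{\Delta\le r\}$ is covered by $(T/\epsilon)^{Cr^2}$ sets, in each of which any two solutions stay within $\epsilon$ on $[0,T]$. With probability tending to one,*
$$\Pi(\Delta\le r)\le H_T(y)^{-1}T^{Cr^2}\quad\text{for all }r\ge1 .\tag{13}$$

*Proof.* Fix a small $\eta'>0$. Call $[k,k+1]$ bad if $|x(t)-y_t|+|h|>\eta'$ somewhere on it. By (7) there are at most $Cr^2$ bad intervals. Record which intervals are bad. Record also, to accuracy $\epsilon'$, the value of $\theta$ and the values of $x(t)$ at $0$, at $T$ and at the endpoints of the bad intervals.

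Consider two solutions with the same record. They are within $C\epsilon'$ on bad intervals, by Gronwall's inequality. Lemma 3(a) applies on each maximal run of the remaining intervals. There their coordinates $\xi$ are within $C\epsilon'$, and by (9) their coordinates $\tau$ are within $CT\epsilon'$. Take $\epsilon'=c\epsilon/T$ and count the records.

To prove (13) we exchange the roles of the true and the candidate solution. Write $\Delta_y$ for $\Delta$. By Fubini's theorem,
$$\int H_T(y)\,\Pi(\Delta_y\le r)\,d\mu(y)=\int\Big\{\int_{S(x,\theta)}H_T\,d\mu\Big\}d\Pi(x,\theta),$$
where $S(x,\theta)=\{y\in\Lambda:\Delta_y(x,\theta)\le r\}$. If $y'\in S(x,\theta)$, then $S(x,\theta)\times\{\theta_0\}\subset\{\Delta_{y'}\le2r\}$. By the first part, $S(x,\theta)$ is covered by $T^{Cr^2}$ sets of orbits staying within $\epsilon_0$ of each other. By (F1), the integral of $H_T$ over each such set is at most $C$. The left side is therefore at most $T^{Cr^2}$. Markov's inequality along $r=1,2,4,\dots$ gives (13) with a larger $C$. ∎

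**Proof of Theorem 1.** Let $\beta_T(u)=(1,\ u-\frac12,\ W_T(u)-W_T(\frac12))^\top$. The components of its weak limit are almost surely linearly independent. By (F2), we may discard a set of $y$ of arbitrarily small probability and assume that
$$\sup_{t\le T}\Big|\int_0^t(f(y_s)-\bar f)ds\Big|\le C\sqrt T\quad(f=\rho,\rho_2,\kappa),\qquad \int_0^1\beta_T\beta_T^\top du\ge cI .\tag{14}$$
We also assume (13) and the first conclusion of Lemma 1. Constants may depend on the discarded probability, which is sent to zero at the end.

*Step 1: a parametrization with bounded curvature.* Define
$$z=(a,b,z_0,z_1,z_2,z_3)=\big(a,\ b,\ T^{1/2}\{\tau_*-\chi(y_{T/2})\vartheta_3\},\ T^{3/2}\vartheta_1,\ T\vartheta_2,\ T^{1/2}\vartheta_3\big).$$
For $|z|\le1$, inverting $\vartheta$ near zero gives
$$h=T^{-1/2}z_3+\tilde h(z),\qquad \tilde h(0)=0,\qquad |D\tilde h|+|D^2\tilde h|\le C/T .\tag{15}$$
By (9), $\tau(t)=\tau_*+(t-T/2)\vartheta_1+Q(t,w)$, where
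$$Q(t,w)=\int_{T/2}^t\big\{q(y_s,\xi(s,w),h)-\bar\rho h-\tfrac12\bar\rho_2[h,h]\big\}ds .$$

Lemma 3(a) and (10) show that derivatives of $Q$ of order at most three which involve $a$ or $b$ are $O(\mathsf e(t))$. They also give $\partial_h^3Q=O(T)$ and
$$\partial_hQ(t,0)=\int_{T/2}^t(\rho-\bar\rho)\,ds,\qquad \partial^2_hQ(t,0)=\int_{T/2}^t(\rho_2-\bar\rho_2)\,ds+O(1).$$
For $|h|\le CT^{-1/2}$, it follows from (14) that $\partial_h^2Q=O(\sqrt T)$ and $\partial_hQ=\partial_hQ(t,0)+O(1)$. So $\partial_hQ$ is $O(\sqrt T)$ in general, and it is $O(1)$ on $\mathcal S_3$.

Combining these bounds with (15), the first two $z$-derivatives of $\tau(t)$ are $O(\mathsf e(t)+T^{-1/2})$. The same is true of $\xi(t)$ and $h$. Hence, for a small $c_1>0$, the ball $|z|\le c_1$ parametrizes injectively, through (8), a set of solutions with $\Delta\le1$. On this ball
$$|\partial_zx(t)|+|\partial_z^2x(t)|\le C(\mathsf e(t)+T^{-1/2}),\qquad\text{and so}\qquad |DG|+|D^2G|\le C.\tag{16}$$

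*Step 2: every solution close to the truth is in this parametrization.* Let $\Delta\le r$ with $r$ small. By (7), the representation (8) holds on all of $[0,T]$, and Lemma 3 applies. Moreover,
$$|a|+|b|+\sqrt T|h|+\|\tau\|_{L^2[0,T]}\le Cr .$$
In particular $|z_3|\le Cr$. The bounds on $Q$ give $Q(t,w)=\partial_hQ(t,0)h+O(|w|\mathsf e(t)+\sqrt T|h|^2)$. Also $h_1=T^{-3/2}z_1+O(|h|^2)$. Therefore, with $t=uT$,
$$\sqrt T\,\tau(t)=\beta_T(u)^\top(z_0,z_1,z_2)+\chi(y_t)z_3+O\big(r\sqrt T\,\mathsf e(t)+r^2+T^{-1/2}|z_1|\big).$$
Take norms in $L^2(du)$ and use the second part of (14). For large $T$ we obtain $|z|\le Cr$.

*Step 3: the prior is locally flat.* By (11), (14) and (15), the prior density of $z$ on $|z|\le c_1$ is
$$\pi_n\exp\{-\sqrt T\,\bar\kappa z_3+\epsilon_n(z)\},\qquad \pi_n\ge T^{-C}H_T(y)^{-1}.$$
Here $\epsilon_n$ is bounded, and $\epsilon_n(z)\to0$ as $z\to0$ uniformly in $n$. If $\bar\kappa$ did not vanish on $\mathcal S_3$, integrating this density would give $\Pi(\Delta\le1)\ge H_T(y)^{-1}e^{c\sqrt T}$ for large $T$. This contradicts (13). So $\bar\kappa z_3=0$, and the third condition of Lemma 2 holds for any $R_n\to0$.

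*Step 4: the information.* At $z=0$, the derivative of $x(t)$ is that of $\xi(t)+\tau(t)F_0(y_t)$. By Lemma 3(a) and (10), the derivative of $g(x(t))$ in the direction $z$ is
$$Dg(y_t)\big(D\phi^ta+D\phi^{t-T}b\big)+T^{-1/2}\big\{\dot g(y_t)\,\beta_T(t/T)^\top(z_0,z_1,z_2)+\Gamma(y_t)z_3\big\},\tag{17}$$
up to an error $O(T^{-1/2}|z|)$ in $L^2[0,T]$. As in Lemma 1, replacing sums by integrals changes $I_n$ by $O(1/m)$.

The first term of (17) has $L^2$ norm of exact order $|a|+|b|$, by (A1) applied to the first and last windows. It is bounded by $C\mathsf e(t)|z|$, so it is asymptotically orthogonal to the second term.

If $f$ is continuous on $\Lambda$ and $k_T$ is tight in $C[0,1]$, then
$$\int_0^1\{f(y_{uT})-\bar f\}\,k_T(u)\,du=o_P(1).$$
This follows from the ergodic theorem after approximating $k_T$ by step functions. Together with $\int\dot g^\top\Gamma d\mu=0$, it shows that the Gram matrix of the second term of (17) is
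$$\mathrm{diag}\Big(\int|\dot g|^2d\mu\int_0^1\beta_T\beta_T^\top du,\ \int\Gamma^\top\Gamma\,d\mu\Big)+o_P(1).$$

The last block is positive definite. Indeed, for $v\in\mathcal S_3$ the function $X(t)=(\zeta+F_0\chi)(y_t)v$ solves $X'=AX+Bv$. If $\Gamma v=0$ on $\Lambda$, then taking $y=y^*$ gives $D\mathcal O(y^*,\theta_0)(X(0),v)=0$. By (A1), $v=0$.

So the first condition of Lemma 2 holds, apart from a set of $y$ of probability $o(1)$. Since $D\vartheta(\theta_0)$ is the identity, the $(z_1,z_2,z_3)$-block of $I_n^{-1}$ is $\mathsf M_nV_n\mathsf M_n$. Eliminating $z_0$ centers the other components of $\beta_T$. Hence this block converges weakly to $J^{-1}$.

*Step 5: localization.* Note that $m/\log n\to\infty$, and put $r_n=(\log n/m)^{1/4}$. Consider the $O(\log n)$ radii $r=2^jr_n\le C\sqrt T$. By Lemma 4 with $\epsilon=n^{-2}$, Lemma 1 applies with $E=C\max(1,r^2)\log n$. The ratio $mr^2/E$ tends to infinity uniformly in these radii.

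Thus, with probability tending to one, $\ell_n\le-cm\Delta^2$ on $\{\Delta>r_n\}$. In particular $\Delta(\hat x,\hat\theta)\le r_n$. By (13), for every fixed $k$ and all large $T$,
$$\int_{\Delta>r_n}e^{\ell_n}d\Pi\le H_T(y)^{-1}\sum_re^{-cmr^2}T^{C\max(1,r^2)}\le H_T(y)^{-1}n^{-k}.$$
By Steps 1–4, Lemma 2 applies with $R_n=Cr_n$, and its neighborhood contains $\{\Delta\le r_n\}$. It gives $\int e^{\ell_n}d\Pi\ge H_T(y)^{-1}n^{-C}$. So the posterior concentrates on this neighborhood.

The last $p$ coordinates of $\sqrt m\,z$ are $\mathsf M_n\vartheta$, and $I_n^{-1/2}Z_n$ is standard normal given $y$. The conclusions of Lemma 2 and Step 4 now give (4) and (5). ∎

### 6.3 Sparse sampling

The auxiliary symbols of this subsection are unrelated to those of the previous one. Let $\mathsf w_0,\mathsf w_1$ be admissible words with the same length, the same first symbol and the same last symbol. If $\omega$ carries $\mathsf w_0$ starting at index $0$, let $\omega'$ be obtained by substituting $\mathsf w_1$. This detour delays the orbit by
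$$\mathfrak d(\omega)=\sum_{k\in\mathbb Z}\{r_{\theta_0}(\sigma^k\omega')-r_{\theta_0}(\sigma^k\omega)\}.$$
The function $\mathfrak d$ is Hölder. It is unchanged if $r_{\theta_0}$ is replaced by the cohomologous function $r^+$. We first show that small delays are common.

**Lemma 5.** *Under (A2) and (A4), the words can be chosen so that, for all small $\delta>0$,*
$$\nu_{\theta_0}\{\omega\text{ carries }\mathsf w_0\text{ at }0,\ \delta\le\mathfrak d(\omega)\le2\delta\}\ge c\delta .$$

*Proof.* The gradients of $r_k^+\circ\iota$ are bounded uniformly over all inverse branches $\iota$. Prolonging a branch of length $k$ changes this gradient by $O(e^{-ck})$. Fix a large $k$ in (A4). Then there is a ball $\mathcal B$ about $v_0$ on which one directional derivative of $\mathcal D=r_k^+\circ\iota_1-r_k^+\circ\iota_0$ is at least $c_0/2$, and remains so however the branches are prolonged.

By mixing, we can prolong them to a common length so that both map into the $\eta$-neighborhood of $v_0$, where $\eta$ is as small as we wish. We keep the names $\iota_0,\iota_1,\mathcal D$. Let $\mathsf w_0$ and $\mathsf w_1$ be the words of $\iota_1\circ\iota_0$ and $\iota_0\circ\iota_1$.

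Fix the past, and let $v$ be the position at the end of the word. As a function of $v\in\mathcal B$, the delay is uniformly Lipschitz and equals $\mathcal D(v)-\mathcal D(v_0)+O(\eta)$. For small $\eta$, it passes from below $-c$ to above $c$ on each of a family of parallel segments filling a fixed open subset of $\mathcal B$. It therefore lies in $[\delta,2\delta]$ on a set of volume at least $c\delta$. The conditional density of $v$ is bounded below, which proves the claim. ∎

We may assume $\epsilon<1/2$ in Theorem 2. Put
$$a=T^{\epsilon/50},\quad \delta=a^{-20},\quad \Omega=a^{19},\quad M=\lceil a^4\rceil,\quad \ell=\lceil\log^2T\rceil,\quad L=3\ell\lceil\ell/\delta\rceil .$$
Then $L=a^{20+o(1)}$. The assumption $m=o(\log T)$ means that $e^{Cm}=a^{o(1)}$ for every $C$. A quantity is called *negligible* if it is uniformly $O(T^{-k})$ for every $k$. The norm of a complex measure is its total variation.

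We shall reduce the experiment to the following hidden chain. Let $N\le T$ be a multiple of $M$. Bits $b_0,\dots,b_{N-1}$ are independent, with probabilities $p_j(0),p_j(1)\ge c$. From a fixed $s_0$, phases are defined by $s_{j+1}=s_j+R_j(b_j)$. Given the bits, we observe independent records $O_j$ with laws $Q_j(s_j,b_j)$. Only $R_j$ and $Q_j$ depend on $\theta$, and they do so in a $C^1$ manner. Let $\mathsf P_\theta$ be the joint law of the records.

**Lemma 6.** *Let $m=o(\log T)$. Suppose that for all $j,s,s',b,b'$:*

1. *$\delta_j:=R_j(1)-R_j(0)\in[\delta/2,3\delta]$ and $|\partial_\theta R_j|\le CL$;*
2. *$\|\partial_s^qQ_j\|\le C_q(mL)^{q/2}$ for every $q$, and the Fisher informations of $Q_j$ in $s$ and in $\theta$ are at most $CmL$ and $CmL^3$;*
3. *$\int\{dQ_j(s',b')/dQ_j(s,b)\}^2dQ_j(s,b)\le\exp\{Cm(1+L|s-s'|^2)\}$.*

*Then, for large $T$, $|\partial_\theta\mathsf P_\theta(E)|\le T^{1/2}a^{45}$ for every event $E$.*

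*Proof.* Group the indices into $K=N/M$ blocks of length $M$. For one block with starting phase $s$ and bits $b\in\{0,1\}^M$, let $p(b)$ be the probability of the bits, $R^b$ the total phase increment and $Q^b(s)$ the law of the records. For a bounded measure valued function $f$ of the phase, with $\|f\|=\sup_s\|f(s)\|$, define
$$(\mathcal Lf)(s)=\sum_bp(b)\,Q^b(s)\otimes f(s+R^b).$$
This operator has norm at most one. Let $\mathcal L_k$ be the operator of block $k$, and set $f_K=1$ and $f_k=\mathcal L_kf_{k+1}$. Then $\mathsf P_\theta=f_0(s_0)$.

*Step 1: a block damps frequencies of order $\Omega$.* We claim that
$$\Phi_s(\xi):=\sum_bp(b)e^{i\xi R^b}Q^b(s)\quad\text{is negligible for }\Omega/8\le|\xi|\le2\Omega .\tag{18}$$
Let $\bar s_j$ be the phases when all bits of the block are zero. The actual phases are $\bar s_j+u_j(b)$, where $u_j(b)=\sum_{i<j}b_i\delta_i\le3M\delta$.

Expand $Q^b(s)=\bigotimes_jQ_j(\bar s_j+u_j,b_j)$ in the variables $u_j$ to degree $q-1$. By condition 2 the remainder has norm at most $C_q(M^2\delta\sqrt{mL})^q=O(a^{-q})$. Expand the powers of $u_j(b)$ into monomials in the bits, and sum over $b$.

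This leaves polynomially many tensor products. In each of them at most $2q$ factors are affected by a derivative or a monomial, and these have polynomially bounded norms. Up to scalars of modulus one, all other factors are
$$p_j(0)Q_j(\bar s_j,0)+p_j(1)e^{i\xi\delta_j}Q_j(\bar s_j,1).$$
By condition 3 and the Bretagnolle–Huber inequality, the two laws here have a common part of mass at least $e^{-Cm}$. Also $|\xi\delta_j|\asymp a^{-1}$. So the factor has norm at most $1-ce^{-Cm}a^{-2}$. The product of $M-2q$ such norms is at most $\exp(-a^{2-o(1)})$. Since $q$ is arbitrary, (18) follows.

*Step 2: the law of the future is smooth in the phase.* We claim that, for each fixed $q$ and all large $T$,
$$\|f_k^{(q)}\|\le3\Omega^q\qquad(0\le k\le K).\tag{19}$$
Call $f$ band-limited if its Fourier transform is supported in $[-\Omega,\Omega]$. We first show that if $f$ is band-limited and $\|f\|\le2$, then $\mathcal Lf$ is at negligible distance from a band-limited function.

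Let $\varphi_0,\varphi_1$ be kernels whose Fourier transforms are fixed smooth functions of $\xi/\Omega$. The first transform equals one for $|\xi|\le\Omega/4$ and vanishes for $|\xi|\ge\Omega/2$. The second equals one near $\{\Omega/4\le|\xi|\le\Omega\}$ and is supported in the range of (18). Split $f=f_{\rm lo}+f_{\rm hi}$ with $f_{\rm lo}=f*\varphi_0$.

By condition 2 and Taylor's formula,
$$\|Q^b-Q^b*\varphi_0\|\le C_q(M\sqrt{mL}/\Omega)^q\quad\text{for every }q,$$
so this difference is negligible. Replacing $Q^b$ by $Q^b*\varphi_0$ makes $\mathcal Lf_{\rm lo}$ band-limited.

Since $f_{\rm hi}=f_{\rm hi}*\varphi_1$,
$$(\mathcal Lf_{\rm hi})(s)=\int\Big\{\sum_bp(b)\varphi_1(R^b-v)Q^b(s)\Big\}\otimes f_{\rm hi}(s+v)\,dv .$$
The measure in braces is negligible for every $v$, by Fourier inversion and (18). All the $R^b$ lie in an interval of length one. The integral over $v$ at distance more than one from that interval is negligible, by the rapid decay of $\varphi_1$. Hence $\mathcal Lf_{\rm hi}$ is negligible.

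The operators $\mathcal L_k$ are contractions, so the errors from successive blocks add. By induction, each $f_k$ is at negligible distance from a band-limited $\tilde f_k$ with $\|\tilde f_k\|\le2$. Bernstein's inequality gives $\|\tilde f_k^{(q)}\|\le2\Omega^q$. By condition 2, $\|f_k^{(2q)}\|$ is bounded by a power of $T$. Apply the Landau–Kolmogorov inequality $\|u^{(q)}\|^2\le C_q\|u\|\,\|u^{(2q)}\|$ to $u=f_k-\tilde f_k$. This proves (19). Both inequalities extend to Banach space valued functions by duality.

*Step 3: a change of $\theta$ is imitated by flipping bits.* Let $\partial$ denote the derivative in $\theta$ along a unit vector. For block $k$ and $f=f_{k+1}$,
$$((\partial\mathcal L_k)f)(s)=\sum_bp(b)\,\partial Q^b(s)\otimes f(s+R^b)+\sum_bp(b)\,\partial R^b\,Q^b(s)\otimes f'(s+R^b).\tag{20}$$
All phase increments within the block have $\theta$-derivative $O(ML)$. By condition 2, the score of $Q^b(s)$ therefore has second moment at most $Cm(ML)^3=a^{72+o(1)}$.

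Fix a large integer $q$. Among the last $2q$ bits of $b$, choose $q$ equal ones by a fixed rule. Let $b^{(i)}$ be obtained by flipping the first $i$ of them, for $0\le i\le q$. The numbers $R^{b^{(i)}}$ are monotone in $i$, with gaps in $[\delta/2,3\delta]$. Lagrange interpolation and (19) give
$$f'(s+R^b)=\sum_{i=0}^qc_i(b)f(s+R^{b^{(i)}})+O(\delta^q\Omega^{q+1}),\qquad |c_i(b)|\le C_q/\delta,\qquad\sum_ic_i(b)=0 .$$
The remainder contributes at most $a^{43-q+o(1)}$ to (20). Choose $q$ so that this is at most $1/T$.

Changing the summation variable from $b$ to $b'=b^{(i)}$ turns (20) into
$$((\partial\mathcal L_k)f)(s)=\sum_{b'}p(b')\,\big[w_k(s,b',\cdot)\,Q^{b'}(s)\big]\otimes f(s+R^{b'})+O(1/T).$$
Here $w_k$ is the score of $Q^{b'}(s)$ plus
$$\sum_{(b,i):\,b^{(i)}=b'}c_i(b)\,\partial R^b\,\frac{p(b)}{p(b')}\,\frac{dQ^b(s)}{dQ^{b'}(s)} .$$
This sum has a bounded number of terms. Each likelihood ratio involves at most $2q$ records, whose phases differ by at most $3q\delta$. Condition 3 therefore gives
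$$\mathrm Ew_k^2\le a^{72+o(1)}+C_q(ML/\delta)^2e^{C_qm}\le a^{89}.$$

The mean of $w_k$ given the starting phase is zero, because scores have mean zero and $\sum_ic_i(b)=0$. So the $w_k$, evaluated along the chain, are martingale differences. By the product rule,
$$|\partial\mathsf P_\theta(E)|=\Big|\mathrm E\Big(1_E\sum_kw_k\Big)+O(1)\Big|\le(Ta^{89})^{1/2}+O(1),$$
which is at most $T^{1/2}a^{45}$ for large $T$. ∎

**Proof of Theorem 2.** Throughout, $|h|\le T^{-1/2-\epsilon}=T^{-1/2}a^{-50}$. Note that $|h|=o(\delta)$ and $L|h|\to0$. Generate the initial state from $(\omega,u)$ as in (F3).

*Step 1: a common law for the symbols.* Replacing the constraint $u<r_\theta(\omega)$ by $u<r_{\theta_0}(\omega)$ costs $O(|h|)$ in total variation. Up to negligible error, this constraint and the data depend only on the symbols with indices in $[-T,C_1T]$, for a constant $C_1$.

Fix the symbols after index $2C_1T$. By (F3) and the chain rule, the conditional laws of the symbols in $[-T,2C_1T]$ under $\nu_\theta$ and $\nu_{\theta_0}$ have Kullback–Leibler divergence $O(T|h|^2)=o(1)$. By mixing, the fixed symbols have negligible influence on those in $[-T,C_1T]$. At a total cost $o(1)$, we may therefore draw $(\omega,u)$ from its law under $\theta_0$, while still producing the trajectory with $\pi_\theta$ and $\phi_\theta$.

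*Step 2: independent bits.* Consider the segments of indices $[jL,(j+1)L)$ for $0\le j<N$. Here $N$ is the least multiple of $M$ with $NL\inf r_{\theta_0}\ge2T$. The candidates of a segment are the multiples of $\ell$ in its middle third.

Call a candidate $i$ good if two conditions hold. First, $\omega$ carries $\mathsf w_0$ or $\mathsf w_1$ at $i$. Second, after $\mathsf w_0$ is written there, $\sigma^i\omega$ agrees on $[-\ell/3,\ell/3]$ with some sequence in the event of Lemma 5. Goodness is unaffected by exchanging the two words at any candidate. By Lemma 5 and mixing, a segment has no good candidate with probability at most $C(1-c\delta)^{L/(3\ell)}$, which is negligible.

Let $b_j\in\{0,1\}$ indicate the word at the first good candidate of segment $j$. Let $\omega^\circ$ be $\omega$ with all these words set to $\mathsf w_0$. The selected positions are at least $L/3$ from each other and from zero. So we may replace $r_{\theta_0}(\omega)$ by $r_{\theta_0}(\omega^\circ)$ in the constraint on $u$, at negligible cost.

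Now condition on $(\omega^\circ,u)$. By the formula for conditional odds in (F3), the probability of $b$ is proportional to $\exp\{\sum_jb_j\gamma_j+O(Te^{-cL})\}$, with bounded $\gamma_j$. Up to negligible error the bits are thus independent, with probabilities bounded below and free of $\theta$.

*Step 3: the records.* Let $\omega^{j,b}$ be $\omega^\circ$ with only bit $j$ set to $b$. Define
$$R_j(b)=\sum_{jL\le k<(j+1)L}r_\theta(\sigma^k\omega^{j,b}),\qquad g_j(t,b)=g(\phi_\theta^t\pi_\theta\sigma^{jL}\omega^{j,b}),\qquad s_0=-u .$$
By Hölder continuity, the true signal at time $t$ is $g_j(t-s_j,b_j)+O(Te^{-cL})$ whenever $s_j-3\ell\le t\le s_{j+1}+3\ell$.

The record $O_j$ consists of a marker $\tilde s_j\sim N(s_j,1)$ and the values
$$g_j(i/m-s_j,b_j)+\varepsilon_{ij},\qquad i\in\mathbb Z,\quad \tilde s_j-\ell\le i/m\le\tilde s_j+R_j(0)|_{\theta=\theta_0}+\ell,$$
with independent standard normal errors.

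Except with negligible probability, every marker is within $\ell/2$ of its phase, and the windows then cover $[0,T]$. For each $i\le n$, take the value from the first window containing $i/m$. This rule does not involve $\theta$, and it reproduces the conditional law of the data up to negligible error. It therefore suffices to bound $\|\mathsf P_\theta-\mathsf P_{\theta_0}\|_{TV}$ uniformly in $(\omega^\circ,u)$.

*Step 4: the conditions of Lemma 6.* By goodness, $\delta_j$ is within $O(e^{-c\ell}+|h|)$ of $[\delta,2\delta]$. By (F3), $|\partial_\theta R_j|\le CL$. This is condition 1.

Given its marker, a record is a Gaussian vector with $O(mL)$ coordinates, and all $t$-derivatives of $g_j$ are bounded. Also $|\partial_\theta g_j(t,b)|\le C(1+|t|)$. To see this, write the state at time $t$ as the flow, for a bounded time, of the point $\pi_\theta\sigma^k\omega^{j,b}$ last visited. The time of that visit is a sum of $O(1+|t|)$ values of $r_\theta$. Differentiating the Gaussian density now gives condition 2.

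The orbits coded by $\omega^{j,0}$ and $\omega^{j,1}$ approach each other exponentially on both sides of the detour, up to a time shift $O(\delta)$. If the detour occurs at time $t_j$, then
$$|g_j(t,1)-g_j(t,0)|\le C(e^{-c|t-t_j|}+\delta)\qquad(t\in\mathbb R).$$
The squared distance between the mean vectors at $(s,b)$ and $(s',b')$ is therefore at most $Cm(1+L\delta^2+L|s-s'|^2)$. For Gaussian shifts, the second moment of the likelihood ratio is the exponential of this squared distance. The marker contributes a further factor $e^{|s-s'|^2}$. Since $L\delta^2\to0$, condition 3 holds.

Lemma 6 applies along the segment from $\theta_0$ to $\theta$. It gives
$$\|\mathsf P_\theta-\mathsf P_{\theta_0}\|_{TV}\le|h|\,T^{1/2}a^{45}\le a^{-5}\to0 .\qquad∎$$

### 6.4 The extension

**Proof of Theorem 3.** Choose $r_n$ such that $mr_n^2/(T\log n)\to\infty$ and $K_T\sqrt T\,r_n\to0$ in probability. By Gronwall's inequality, the whole parameter space has a covering as in Lemma 1 with $E=CT\log n$. So, with probability tending to one, $\ell_n\le-cmr_n^2$ on $\{\Delta>r_n\}$. A ball of radius $e^{-CT\log n}$ about the truth shows that $\int e^{\ell_n}d\Pi\ge e^{-C'T\log n}$. Hence the posterior and the least squares estimator are localized in $\{\Delta\le r_n\}$.

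Put $X_k=\phi^k_\theta x-y_k$ for $0\le k\le T$. We use the norm $\|(X,h)\|^2=|X|^2+T|h|^2$, which on solutions is comparable with $\Delta^2$ by (7). Write the equations $y_{k+1}+X_{k+1}=\phi^1_\theta(y_k+X_k)$ as
$$\mathsf LX-\mathsf Bh=\mathsf N(X,h).$$
Here $\mathsf L$ is the operator in (6), and $\mathsf B$ is linear. The remainder $\mathsf N$ vanishes to second order at zero and has second derivative bounded uniformly in $T$.

Let $\mathsf L^+$ be the minimum norm right inverse of $\mathsf L$, so that $|\mathsf L^+|\le K_T$. Every $(X,h)$ is uniquely of the form $z+(\mathsf L^+v,0)$, where $z$ lies in the $(d+p)$-dimensional space $\{\mathsf LX=\mathsf Bh\}$. The equations become
$$v=\mathsf N\big(z+(\mathsf L^+v,0)\big).$$
For $\|z\|\le c/K_T$ this is a contraction on $|v|\le c/K_T^2$. Its solution satisfies $|v|\le C\|z\|^2$, $|Dv|\le C\|z\|$ and $|D^2v|\le C$.

Any solution with $\Delta\le r_n$ has $|v|\le Cr_n^2$. It is therefore obtained in this way, with $\|z\|\le Cr_n$. Express $G$ as a function of $(X,h)$ by restarting the flow at integer times. This function has bounded first and second derivatives, so $|D_z^2G|\le CK_T$. By Lemma 1, the eigenvalues of $I_n$ lie in $[c,C]$.

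The map $(X,h)\mapsto(X_0,h,\mathsf LX-\mathsf Bh-\mathsf N)$ is triangular with unit Jacobian. It follows that the Jacobian of $z\mapsto(x,\theta)$ is a constant multiple of $|\det(I-\partial_X\mathsf N\,\mathsf L^+)|^{-1}$. The matrix $\partial_X\mathsf N$ is block diagonal, with trace norm at most
$$C\sum_k(|X_k|+|h|)\le C\sqrt T\,\|z\|.$$
The determinant is therefore $1+O(K_T\sqrt T\,r_n)$. Lemma 2 with $R_n=Cr_n$ proves the first assertion.

For the Lorenz attractor we use the following known facts (Tucker, 2002; Araújo and Melbourne, 2016).

- There is a continuous invariant splitting $E^{\rm s}\oplus E^{\rm cu}$. The flow contracts $E^{\rm s}$ exponentially. The plane $E^{\rm cu}$ contains $F_0$, and areas in it expand exponentially.
- The origin is the only equilibrium in $\Lambda$, and it is nondegenerate.
- The measure $\mu$ is a suspension over a section away from the origin, with a return time having exponential tails.

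An orbit which comes within $r$ of the origin avoids the section for a time at least $c\log(1/r)$. Hence $\mu(|y|\le r)\le Cr^c$. Put $f_k=|F_0(y_k)|$. By a union bound, $f_*=\min_{k\le T}f_k\ge T^{-C}$ with probability tending to one.

Use orthonormal frames of $E^{\rm cu}$ whose first vector is parallel to $F_0$. In these frames $D\phi^1(y_k)$ is upper triangular with bounded entries. Its diagonal entries are $f_{k+1}/f_k$ and $d_kf_k/f_{k+1}$, where $\prod_{k\le i<j}|d_i|\ge ce^{c(j-k)}$.

We solve (6) in three parts. Solving the $E^{\rm s}$ component forwards is an operation of norm at most $C$. Solving the second coordinate of $E^{\rm cu}$ backwards has norm at most $C/f_*$. Given that coordinate, solving the first one forwards has norm at most $CT/f_*$. Thus $K_T\le CT/f_*^2\le T^{C'}$ with probability tending to one. The condition of the theorem follows whenever $m\ge T^{2C'+3}$. ∎

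## References

Araújo, V., Butterley, O. and Varandas, P. (2016). Open sets of Axiom A flows with exponentially mixing attractors. *Proc. Amer. Math. Soc.* 144. With erratum, arXiv:1402.6654.

Araújo, V. and Melbourne, I. (2016). Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. *Ann. Henri Poincaré* 17.

Berliner, L. M. (1991). Likelihood and Bayesian prediction of chaotic systems. *J. Amer. Statist. Assoc.* 86.

Bhaumik, P. and Ghosal, S. (2014). Bayesian estimation in differential equation models. arXiv preprint.

Bhaumik, P. and Ghosal, S. (2017). Efficient Bayesian estimation and uncertainty quantification in ordinary differential equation models. *Bernoulli* 23.

Bowen, R. and Ruelle, D. (1975). The ergodic theory of Axiom A flows. *Invent. Math.* 29.

Brunel, N. (2008). Parameter estimation of ODE's via nonparametric estimators. *Electron. J. Stat.* 2.

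Contreras, G. (1992). Regularity of topological and metric entropy of hyperbolic flows. *Math. Z.* 210.

Coomes, B., Koçak, H. and Palmer, K. (1995). Rigorous computational shadowing of orbits of ordinary differential equations. *Numer. Math.* 69.

Dolgopyat, D. (1998). On decay of correlations in Anosov flows. *Ann. of Math.* 147.

Fisher, T. and Hasselblatt, B. (2019). *Hyperbolic Flows.* European Mathematical Society.

Hannan, E. J. (1973). The estimation of frequency. *J. Appl. Probab.* 10.

Horbelt, W. and Timmer, J. (2003). Asymptotic scaling laws for precision of parameter estimates in dynamical systems. *Phys. Lett. A* 310.

Lalley, S. P. (1999). Beneath the noise, chaos. *Ann. Statist.* 27.

McGoff, K., Mukherjee, S., Nobel, A. and Pillai, N. (2015). Consistency of maximum likelihood estimation for some dynamical systems. *Ann. Statist.* 43.

McGoff, K., Mukherjee, S. and Pillai, N. (2015). Statistical inference for dynamical systems: a review. *Stat. Surv.* 9.

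Melbourne, I. and Nicol, M. (2009). A vector-valued almost sure invariance principle for hyperbolic dynamical systems. *Ann. Probab.* 37.

Park, J. Y. and Phillips, P. C. B. (1988). Statistical inference in regressions with integrated processes: Part 1. *Econometric Theory* 4.

Parry, W. and Pollicott, M. (1990). *Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics.* Astérisque 187–188.

Qi, X. and Zhao, H. (2010). Asymptotic efficiency and finite-sample properties of the generalized profiling estimation of parameters in ordinary differential equations. *Ann. Statist.* 38.

Ramsay, J. O., Hooker, G., Campbell, D. and Cao, J. (2007). Parameter estimation for differential equations: a generalized smoothing approach. *J. R. Stat. Soc. B* 69.

Ruelle, D. (1978). *Thermodynamic Formalism.* Addison-Wesley.

Ruelle, D. (2008). Differentiation of SRB states for hyperbolic flows. *Ergodic Theory Dynam. Systems* 28.

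Serra, P. (2026). A semi-parametric Bernstein–von Mises theorem at rate $n^{-3/2}$ for frequency estimation. arXiv:2611.00821.

Tucker, W. (2002). A rigorous ODE solver and Smale's 14th problem. *Found. Comput. Math.* 2.

Varah, J. M. (1982). A spline least squares method for numerical parameter estimation in differential equations. *SIAM J. Sci. Statist. Comput.* 3.

Wang, Q., Hu, R. and Blonigan, P. (2014). Least squares shadowing sensitivity analysis of chaotic limit cycle oscillations. *J. Comput. Phys.* 267.

Wood, S. N. (2010). Statistical inference for noisy nonlinear ecological dynamic systems. *Nature* 466.

Xue, H., Miao, H. and Wu, H. (2010). Sieve estimation of constant and time-varying coefficients in nonlinear ordinary differential equation models by considering both numerical error and measurement error. *Ann. Statist.* 38.
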